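\documentclass[a4paper,leqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}

\newtheoremstyle{TH}{5pt}{5pt}{\itshape}{\parindent}{\itshape}{. ---}{ }{\thmname{#1}\thmnumber{ \textup{\textbf{(#2)}}}}
\newtheoremstyle{DE}{5pt}{5pt}{\normalfont}{\parindent}{\itshape}{. ---}{ }{\thmname{#1}\thmnumber{ \textup{\textbf{(#2)}}}}
\newtheoremstyle{PA}{5pt}{5pt}{\normalfont}{\parindent}{\bfseries}{}{ }{\thmnumber{(#2)}}
\theoremstyle{TH}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem*{inversion}{Inversion Theorem}
\theoremstyle{DE}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\theoremstyle{PA}
\newtheorem{para}[thm]{Paragraph}
\numberwithin{equation}{thm}

\newcommand{\rf}[1]{\textup{(\ref{#1})}}
\newcommand{\C}{\mathbf C}
\newcommand{\PP}{\mathbf P}
\newcommand{\R}{\mathbf R}
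\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cG}{\mathcal G}
\newcommand{\cI}{\mathcal I}
\newcommand{\cL}{\mathcal L}
\newcommand{\cR}{\mathcal R}
\newcommand{\sE}{\mathsf E}
\newcommand{\TF}{\mathbf{TF}}
\newcommand{\TT}{\mathbf T}
\newcommand{\NN}{\mathbf N}
\newcommand{\dbar}{\bar\partial}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\coker}{coker}

\begin{document}

\title{Inversion of the Nahm transform for Higgs bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the image of the Fourier--Nahm transform for Higgs bundles on a compact Riemann surface of genus $g\geq2$. For $g\geq3$ it consists of all hyperholomorphic connections on the cotangent bundle of the Jacobian whose curvature tends to zero and whose limiting holonomy is given by the canonical divisors of the curve. No rate of decay and no extension to a compactification is assumed, and the transform is an equivalence of categories onto this image. For $g=2$ the same holds with one more condition, and we show that it cannot be omitted.
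\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A Higgs bundle $\sE=(E,\theta)$ on a compact Riemann surface $X$ is a holomorphic vector bundle $E$ together with a map $\theta\colon E\to E\otimes\omega_X$. By the theorems of Hitchin \cite{hitchin} and Simpson \cite{simpson92}, the polystable Higgs bundles of degree $0$ are those which come from solutions of the self-duality equations on $X$.

For singular solutions on an elliptic curve, the Nahm transform gives a correspondence with doubly-periodic instantons. Jardim \cite{jardim} established it for instantons that extend holomorphically to a compactification. Biquard and Jardim \cite{BJ} constructed the extension in rank two under quadratic curvature decay, and Mochizuki \cite{mochizuki} treated all instantons with square-integrable curvature.

The study of genus $g\geq2$ was begun by Bonsdorff \cite{bonsdorff}, following an idea of Hitchin. Let $J$ be the Jacobian, let $V=H^0(X,\omega_X)$, and let $\PP$ be the projective completion of $V$. To a stable Higgs bundle $\sE$ of degree $0$ and rank at least $2$, Bonsdorff attached a vector bundle $\TF(\sE)$ on $J\times\PP$. His inversion theorem says that $\TF(\sE)$ determines $\sE$. He later constructed an autodual connection on its restriction to $M=J\times V=T^*J$ \cite{bonsdorff2}. Frejlich and Jardim \cite{FJ} obtained a unitary hyperholomorphic connection on this restriction from the Dirac operator; this is the \emph{Nahm transform} $\NN(\sE)$. They left its analytic properties open, and its asymptotics were then studied by Blaavand \cite{blaavand}. To our knowledge, none of this work says which connections on $M$ arise, or recovers $\sE$ from the connection without being given the compactification.

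We do both. Call a Hermitian bundle on $M$ with a unitary hyperholomorphic connection an \emph{instanton}. Each point $a$ of the Albanese variety $A\supset X$ defines a flat unitary line bundle $P_a$ on $J$. We say that an instanton $F$ has \emph{canonical asymptotics of multiplicity $r$} if
\begin{enumerate}
\item[(i)] its curvature tends to zero at infinity, and
\item[(ii)] as $\alpha\to\infty$ in $V$ with $[\alpha]\to[\gamma]$ in the canonical linear system, the holonomy of $F_\alpha=F|_{J\times\{\alpha\}}$ tends to that of $\bigoplus_{x\in\Div\gamma}P_x^{\oplus r}$.
\end{enumerate}
Here zeros are counted with multiplicity, and holonomy is taken along fixed loops generating $\pi_1(J)$, up to simultaneous conjugation. In genus two we also need the condition
\begin{equation*}\tag{$*$}
\text{for some $a\in A\smallsetminus X$,}\quad H^\bullet(J,F_\alpha\otimes P_a^{-1})=0\quad\text{for all $\alpha\in V$.}
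\end{equation*}
Our main result, proved in \rf{thm:main} and \rf{pro:two}, is the following.

\begin{inversion}
If $g\geq3$, the Nahm transform is an equivalence between
\begin{itemize}
\item polystable Higgs bundles of degree $0$ on $X$ without summands of rank one, and
\item instantons on $T^*J$ with canonical asymptotics, the morphisms being the parallel homomorphisms.
\end{itemize}
Rank corresponds to multiplicity, and stability to irreducibility. If $g=2$, the same is true for the instantons that also satisfy $(*)$, and it is false without $(*)$.
\end{inversion}

Thus the algebraic structure and the extension over $J\times\PP$, which are the input of Bonsdorff's theorem, are here recovered from the connection. They cannot be recovered from the holomorphic bundle on $M$ alone; see \rf{rem:stein}. We also obtain a description of the essential image of $\TF$ in \rf{cor:image}.

Section 2 studies an arbitrary instanton satisfying our hypotheses and shows that its inverse Mukai transform descends to $T^*X$. Two of its ideas come from earlier work. The reduction to a bundle with commuting endomorphisms near infinity, and the use of Simpson's main estimate \cite{simpson90} for a harmonic bundle of infinite rank, are modelled on Mochizuki \cite{mochizuki}. The descent is an infinitesimal form of Kashiwara's theorem on $\mathcal D$-modules supported on a submanifold, applied through the transform of Laumon \cite{laumon} and Rothstein \cite{rothstein}. We prove the versions we need. Section 3 compares the given metric with that of the Nahm transform and proves the theorem.

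\subsection*{Notation and conventions}
We work over $\C$ with analytic sheaves, and $g\geq2$. A base point embeds $X$ in $A=V^\vee/H_1(X,\mathbf Z)$, with ideal sheaf $\cI$. We put $H=\PP\smallsetminus V$. The evaluation map
\[
\rho\colon X\times V\to T^*X,\qquad (x,\alpha)\mapsto\alpha(x),
\]
is an affine bundle with fibre $\C^{g-1}$.

A basis $\eta_1,\dots,\eta_g$ of $V$, which we change freely, gives coordinates $a_j$ on $V^\vee$ with $da_j=\eta_j$, and coordinates $\alpha_j$ on $V$. It also gives local coordinates $\xi_j$ on $J$, where $\xi=\sum\xi_j\bar\eta_j$ stands for the flat connection $d+\xi-\bar\xi$. The pull-back to $V^\vee\times J$ of the Poincar\'e bundle $\cP$ is trivial, with connection $d+\sum(a_j\,d\bar\xi_j-\bar a_j\,d\xi_j)$, and $P_a=\cP|_{\{a\}\times J}$.

Sections over $J\times\{\alpha\}$ carry the $L^2$-norm $\|\cdot\|$ for the measure of mass one. Operators of finite rank carry the Hilbert--Schmidt norm. The letters $c$ and $C$ denote positive constants.

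\section{Instantons and their spectral sheaves}

\subsection{A Liouville theorem}

\begin{para}
In our coordinates, a unitary connection $\nabla$ on $F$ is hyperholomorphic if and only if for every $\lambda\in\C$ the $2g$ operators
\begin{equation}\label{eq:twistor}
\nabla_{\bar\xi_j}+\lambda\nabla_{\alpha_j},\qquad \nabla_{\bar\alpha_j}-\lambda\nabla_{\xi_j}
\end{equation}
commute. The word ``holomorphic'' always refers to $\lambda=0$. Duals, tensor products and exterior powers of instantons are instantons. Put $D_j=\nabla_{\bar\xi_j}$; its adjoint on $C^\infty(J,F_\alpha)$ is $D_j^*=-\nabla_{\xi_j}$. The terms linear in $\lambda$ give
\begin{equation}\label{eq:comm}
[\nabla_{\alpha_i},D_j]=[\nabla_{\alpha_j},D_i],\qquad
[\nabla_{\alpha_j},\nabla_{\bar\alpha_j}]=[D_j^*,D_j].
\end{equation}
Hence a section $s$ killed by $D_j$ and $\nabla_{\bar\alpha_j}$ satisfies
\begin{equation}\label{eq:bochner}
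\begin{split}
\partial_{\alpha_j}\partial_{\bar\alpha_j}\|s\|^2&=\|\nabla_{\alpha_j}s\|^2+\|D_j^*s\|^2,\\
\partial_{\alpha_j}\partial_{\bar\alpha_j}\log\|s\|^2&\geq\|D_j^*s\|^2/\|s\|^2 \qquad\text{where }\|s\|\neq0.
\end{split}
\end{equation}
For this $s$ need only be defined over an open subset of a line parallel to $\eta_j$. The same computation applies to a family of smoothing operators of finite rank on $C^\infty(J,F_\alpha)$, on which all the derivatives act by commutators.
\end{para}

\begin{lem}\label{lem:liouville}
Let $s$ be a holomorphic section of an instanton. Suppose that $\|s(t\gamma)\|\leq|t|^{o(1)}$ as $t\to\infty$ in $\C$, for each $\gamma\in V$ with simple zeros. Then $s$ is parallel.
\end{lem}

\begin{proof}
The function $\log\|s\|$ is subharmonic on $\C\gamma$ and at most $o(\log|t|)$, so it is constant there. These lines pass through $0$ and their union is dense, so $\|s\|$ is constant on $V$. Now apply the equality in \eqref{eq:bochner}.
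\end{proof}

\subsection{The spectral sheaf}

\begin{para}\label{para:G}
Let $\Phi=\R\mathrm{pr}_*(\bullet\otimes\cP)$ be the Mukai transform from $A$ to $J$, taken relative to a parameter space. It is an equivalence of derived categories with inverse $\Psi=\R\mathrm{pr}_*(\bullet\otimes\cP^{-1})[g]$ \cite{mukai}. As this follows from an identity between kernels, analytic parameters are allowed.

For an instanton $F$, the support of $\Psi(F)$ is the analytic set
\[
Z=\{(a,\alpha)\in A\times V: H^\bullet(J,F_\alpha\otimes P_a^{-1})\neq0\}.
\]
Locally $\Psi(F)$ is a complex of vector bundles in degrees $-g,\dots,0$. By the acyclicity lemma \cite{PS}, wherever $Z$ has codimension at least $g$ this complex resolves a Cohen--Macaulay sheaf $\cG$ of pure dimension $g$. We call $\cG$ the \emph{spectral sheaf}.
\end{para}

\begin{para}\label{para:W}
Let $U\subset V$ be an open set over which $Z$ is finite. Then $\cG$ is flat over $U$, and its fibres $\cG_\alpha$ have length equal to the rank of $F$. Let $\Omega\subset V^\vee$ be a polydisc whose closure embeds in $A$, such that $Z$ misses $\partial\Omega\times U$. The direct image of $\cG|_{\Omega\times U}$ is a vector bundle $W$ on $U$, on which the $a_j$ act by commuting holomorphic endomorphisms $B_j$.

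By the formula for $\cP$, the summand $\Phi(\cG|_{\Omega\times U})$ of $F$ is the pull-back of $W$ with the operator $\dbar+\sum B_j\,d\bar\xi_j$. Taking its constant sections, we regard $W_\alpha$ as a subspace of $C^\infty(J,F_\alpha)$, with the induced norm. On this subspace $D_j=B_j$. We normalise Mukai's inversion isomorphism so that $w\in W$ is the Dolbeault class of $w\,d\bar\xi_1\wedge\dots\wedge d\bar\xi_g$. The dual summand gives in the same way a subspace $W'_\alpha\subset C^\infty(J,F_\alpha^\vee)$, dual to $W_\alpha$.

Let $\Pi$ be the projection onto $W_\alpha$ along the annihilator of $W'_\alpha$. It projects to the summand and then averages over $J$, so it commutes with all $D_j$ and $\nabla_{\bar\alpha_j}$. Let $\Pi^\perp$ be the orthogonal projection onto $W_\alpha$. The operators $\nabla^W_j=\Pi\nabla_{\alpha_j}$ form a $(1,0)$-connection on $W$.
\end{para}

Instantons are Yang--Mills connections. If the curvature of $F$ tends to zero and $\alpha^{(n)}\to\infty$, Uhlenbeck's compactness theorem \cite{uhlenbeck} and elliptic regularity therefore show that a subsequence of the translates of $F$ by $\alpha^{(n)}$ converges modulo unitary gauge transformations, in $C^\infty$ on compact sets. The limit is a flat bundle $\bigoplus_iP_{q_i}$.

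\begin{lem}\label{lem:limit}
Along such a subsequence the fibres of $Z$ are eventually finite, and the cycle of $\cG_{\alpha^{(n)}}$ tends to $\sum_i[q_i]$. Suppose that $q$ occurs $m$ times among the $q_i$, and let $\Omega$ be a small polydisc about $q$. Then $W_{\alpha^{(n)}}$ and $W'_{\alpha^{(n)}}$ converge in $C^\infty$ to the spaces of constant sections of $P_q^{\oplus m}$ and of its dual. In particular $B_j-a_j(q)\to0$ and $\Pi-\Pi^\perp\to0$.
\end{lem}

\begin{proof}
Invertibility of $\dbar+\dbar^*$ is an open condition, so the fibres of $Z$ accumulate only at the $q_i$. Being compact analytic subsets of a union of small balls, they are finite.

The space $W_{\alpha^{(n)}}$ is killed by the operators $\chi_j(D_j)$, where $\chi_j$ is the characteristic polynomial of $B_j$. This system has injective symbol, and the roots of $\chi_j$ tend to $a_j(q)$. By elliptic estimates, orthonormal bases of $W_{\alpha^{(n)}}$ subconverge in $C^\infty$ to solutions of the limit system. By Fourier expansion these are constant sections of $P_q^{\oplus m}$. Thus $\dim W_{\alpha^{(n)}}\leq m$ for large $n$. Summed over $q$, both sides give the rank of $F$, so equality holds. The same argument applies to $W'$.
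\end{proof}

\begin{defn}
An instanton is \emph{admissible} if it has canonical asymptotics and, when $g=2$, satisfies $(*)$.
\end{defn}

For the rest of Section 2, $F$ is admissible of multiplicity $r\geq1$.

\begin{pro}\label{pro:support}
The complex $\Psi(F)$ is a Cohen--Macaulay sheaf $\cG$ on all of $A\times V$, and $Z=\rho^{-1}(S)$ for a compact curve $S\subset T^*X$.
\end{pro}

\begin{proof}
\emph{Step $1$.} The set of $\alpha$ over which $Z$ has a fibre of positive dimension is analytic. By \rf{lem:limit} it is bounded, hence finite. So $\dim Z\leq g$, and \rf{para:G} gives the first assertion.

By \rf{lem:limit} again, the limit points of $Z$ in $A\times H$ lie in the irreducible variety
\[
I=\{(x,[\gamma])\in X\times H:\gamma(x)=0\},
\]
of dimension $g-1$. By the Remmert--Stein theorem, the closure of $Z$ in $A\times\PP$ is analytic. A component $Z'$ of this closure is either a fibre $A\times\{\beta\}$ with $\beta\in V$, or else it meets $A\times H$ exactly in $I$ and is generically finite over $\PP$.

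\emph{Step $2$.} We show that $Z\subset X\times V$. If $g=2$, condition $(*)$ excludes the components of the first kind. It also shows that the image in $A$ of a component of the second kind, which is irreducible and contains $X$, equals $X$.

Let $g\geq3$, and let $Z'$ be of the second kind. Let $\Theta$ be a K\"ahler form on $A$ and $h$ the Fubini--Study form. Then $\int_{Z'}\Theta^2h^{g-2}$ is a multiple of $\int_I\Theta^2h^{g-3}=0$. As $h$ is positive definite at a general point of $Z'$, the map $Z'\to A$ has rank at most one. Its image is therefore $X$. A component $A\times\{\beta\}$ could now meet the others only in $X\times\{\beta\}$, which has codimension $g-1\geq2$ in $Z$. Since $\cG$ is Cohen--Macaulay, the idempotent separating this component would extend across the intersection. Then $F=\Phi(\cG)$ would have a non-zero summand supported on $J\times\{\beta\}$, which is absurd.

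\emph{Step $3$.} Near a general point, $Z$ is the graph of a map $\alpha\mapsto a(\alpha)\in X$. For the corresponding bundle $W$, the endomorphism $[\nabla^W_i,B_j]=\Pi[\nabla_{\alpha_i},D_j]$ is symmetric in $i,j$ by \eqref{eq:comm}. Taking traces, we see that $\partial a_j/\partial\alpha_i$ is symmetric. If $\beta\in V$ vanishes at $a(\alpha)\in X$, then
\[
\langle\gamma,\partial_\beta a\rangle=\langle\beta,\partial_\gamma a\rangle=0\qquad\text{for all }\gamma\in V.
\]
So $Z$ is generically tangent to the fibres of $\rho$, and hence $Z=\rho^{-1}(S)$ for a closed analytic curve $S$.

If $S$ were not compact, it would contain points going to infinity over a sequence $x_n\to x$. Take $\beta$ with $\beta(x)\neq0$. Then $Z$ would contain points $(x_n,t_n\beta)$ with $t_n\to\infty$, whose limit $(x,[\beta])$ is not in $I$.
\end{proof}

\subsection{Estimates at infinity}

\begin{para}\label{para:cone}
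Fix $\gamma\in V$ with simple zeros, a zero $x$ of $\gamma$, and a small polydisc $\Omega$ about $x$. Let $U$ be the intersection of $V$ with a small neighbourhood of $[\gamma]\in H$ in $\PP$. This is a truncated cone, which we shrink when necessary. Each $\alpha\in U$ has exactly one zero $x(\alpha)$ in $\Omega$; write $x_j(\alpha)$ for its coordinates. By \rf{lem:limit}, the bundle $W$ is defined on $U$ and has rank $r$, and $B_j-x_j(\alpha)$ and $\Pi-\Pi^\perp$ tend to zero as $\alpha\to\infty$ in $U$. Since $S$ is compact, the joint eigenvalues of $B=(B_1,\dots,B_g)$ are points of $X$ within $O(|\alpha|^{-1})$ of $x(\alpha)$.
\end{para}

\begin{pro}\label{pro:est}
The following hold as $\alpha\to\infty$ in $U$.
\begin{enumerate}
\item $B_j-x_j(\alpha)=O(|\alpha|^{-1})$.
\item On each line $\alpha=\beta+t\gamma$ we have $\langle\gamma,B-x\rangle=O\big(1/(|t|\log|t|)\big)$.
\item If $s$ is a holomorphic section of $W$, $W^\vee$ or $\End W$ over a disc in $U$ parallel to $\eta_j$, with centre $\alpha$ and radius $R$, then
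\[
|\nabla^W_js(\alpha)|\leq(C/R+o(1))\sup|s|,
\]
uniformly in $R$ and $s$.
\item $\nabla^W$ differs from the $(1,0)$-part of the Chern connection of $W$ by $O(e^{-c|\alpha|})$.
\end{enumerate}
\end{pro}

\begin{proof}
(1) and (2). Let $\Delta\subset U$ be a hyperbolic domain in a line parallel to $\eta_j$, with Poincar\'e metric $\varpi^2|d\alpha_j|^2$. Let $f$ be a holomorphic function on $\Delta$. Put $b=(D_j-f)\Pi$, and let $\varrho$ be the spectral radius of $b$. Then
\[
\Pi^*[D_j^*,b]\Pi^*=[b^*,\Pi^*b\Pi^*]=[b^*,b]+o(1)|b|^2 .
\]
A normal nilpotent matrix is zero, so by compactness $|[b^*,b]|+\varrho^2\geq c|b|^2$ for operators of rank at most $r$. After shrinking $U$ we get $|[D_j^*,b]|\geq c|b|^2-C\varrho^2$. By \eqref{eq:bochner}, for suitable constants,
\[
\partial_{\alpha_j}\partial_{\bar\alpha_j}\log|b|^2\geq c|b|^2\qquad\text{wherever }|b|>C\varrho .
\]
Ahlfors' argument now shows that $\varrho=O(\varpi)$ implies $|b|=O(\varpi)$, with constants independent of $\Delta$. Indeed, lift $|b|^2|d\alpha_j|^2$ to the unit disc and consider the maximum of its ratio to the Poincar\'e metric of a slightly smaller disc. At that point either $|b|\leq C\varrho$, or the differential inequality bounds the ratio.

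For (1), take $f=x_j(\alpha)$ on discs of radius comparable to $|\alpha|$. For (2), take $\eta_j=\gamma$, $f=\langle\gamma,x\rangle$ and $\Delta=\{|t|>T\}$. The function $\langle\gamma,a-x\rangle$ on $X$ vanishes to second order at $x$, so $\varrho=O(|t|^{-2})$, while $\varpi$ is of order $1/(|t|\log|t|)$.

(3) Regard $s$ as a section of $F$, $F^\vee$ or $\End F$; the norms are comparable by \rf{lem:limit}. Let $\epsilon=o(1)$ bound the curvature within distance $|\alpha|/2$ of $\alpha$, and put $R'=\min(R,\epsilon^{-1/2},|\alpha|/2)$. For each $\xi$, rescale the disc of radius $R'$ to the unit disc, where the curvature is at most $1$. The interior elliptic estimate bounds $|\nabla_{\alpha_j}s(\xi,\alpha)|^2$ by $CR'^{-2}$ times the mean of $|s(\xi,\cdot)|^2$. Integrating over $J$ gives (3). The same argument, applied to the integral kernel of $\Pi$, shows that $[\nabla_{\alpha_j},\Pi]$ is bounded.

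(4) Put $\tilde D_j=D_j-x_j(\alpha)$. For large $\alpha$ and all $v\perp W_\alpha$ we have $\sum_j\|\tilde D_j^*v\|\geq c\|v\|$. Otherwise elliptic estimates would give, in a flat limit, a unit section killed by all $\tilde D_j^*$ and orthogonal to the limit of $W_\alpha$, contrary to \rf{lem:limit}.

The map $N=(\Pi^*-1)|_W$ takes values in $W^\perp$, and
\[
u:=|N|^2=|\Pi-\Pi^\perp|^2=|\Pi|^2-r .
\]
Since $\Pi^*$ commutes with $D_j^*$ and kills $W^\perp$, on $W$ we have
\[
\tilde D_j^*N=N(B_j-x_j(\alpha))^*-(1-\Pi^\perp)[D_j^*,\Pi].
\]
The first term on the right is $o(1)|N|$, so $\sum_j|[D_j^*,\Pi]|^2\geq cu$. Applied to $\Pi$, formula \eqref{eq:bochner} gives $\sum_j\partial_{\alpha_j}\partial_{\bar\alpha_j}u\geq cu$. As $u$ is bounded, the maximum principle on balls of radius comparable to $|\alpha|$ shows that $u$ decays exponentially. Finally, the difference of the two connections is
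\[
(\Pi-\Pi^\perp)\nabla_{\alpha_j}|_W=(\Pi-\Pi^\perp)[\nabla_{\alpha_j},\Pi]|_W .\qedhere
\]
\end{proof}

\subsection{Descent to the curve}

We first show that $\cG$ lives on $X\times V$ itself, and not on a thickening of it.

\begin{pro}\label{pro:reduced}
$\cI\cG=0$.
\end{pro}

\begin{proof}
Since $\cG$ is pure and each component of $Z$ maps onto $X$, it is enough to work over $\Omega\times V$, where $\Omega$ is a small polydisc about a point of $X$ over which $S$ is unramified. Write $X\cap\Omega$ as a graph $a_j=\varphi_j(z)$, $j<g$, where $z=a_g$, and put $y_j=a_j-\varphi_j(z)$. Write $\alpha|_X=\alpha(z)\,dz$, let $s_k(z)\,dz$ be the branches of $S$, and put $f_k=\alpha(z)-s_k(z)$. Over $\Omega\times V$ the set $Z$ is the disjoint union of the connected manifolds $Z_k$ with ideals $\mathfrak p_k=(y_1,\dots,y_{g-1},f_k)$. So $\cG=\bigoplus\cG_k$, and by purity $\cG_k$ is killed by a power of $\mathfrak p_k$.

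Suppose that $\cI\cG_1\neq0$. Take a monomial of maximal degree in $y_1,\dots,y_{g-1},f_1$ that does not kill $\cI\cG_1$, and multiply it by a high power of $\prod_{k\neq1}f_k$. The resulting function $\mu$ satisfies
\[
\mu\cI\cG\neq0,\qquad \mathfrak p_1\mu\cI\cG=0 .
\]
Choose a general point $(x,\beta)\in Z_1$ and a general linear combination $y$ of the $y_j$. Then $\mu y$ acts non-trivially on the stalk of $\cG_\beta$ at $x$, and $\partial f_1/\partial z\neq0$ at $(x,\beta)$. Moreover $\gamma=dy(x)\in V$ is a general form vanishing at $x$, so it has simple zeros.

Let $\ell$ be the line $\alpha=\beta+t\gamma$. Over $\ell$ we have $f_1=(z-z(x))\,q(z,t)$, where $q$ is affine in $t$ and $q(z(x),0)\neq0$. Put $\psi=\mu yq$ and $\cG_\ell=\cG|_{A\times\ell}$. The image of $\psi$ on $\cG_\ell$ is killed by the $y_j$ and by $z-z(x)$, so it is supported on $\{x\}\times\ell$. Hence $\psi$ extends by zero to an endomorphism of $\cG_\ell$ on all of $A\times\ell$, and it is non-zero at $t=0$. Since $\cG$ is Cohen--Macaulay and $Z$ meets $A\times\ell$ in a curve, $\cG_\ell$ is also the derived restriction. Thus $\Phi(\psi)$ is a non-zero holomorphic endomorphism of $F|_{J\times\ell}$.

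For large $t$ we have $\|\Phi(\psi)\|\leq C|\psi(B)|$ by \rf{lem:limit}, where $B$ is as in \rf{para:cone}. By \rf{pro:est}(1), $B-x=O(1/|t|)$ on $\ell$. Since $\gamma(x)=0$, all the $f_k(B)$ are bounded. So $\mu(B)=O(1)$, and $q(B)=O(|t|)$. On the other hand, \rf{pro:est}(2) gives
\[
y(B)=\langle\gamma,B-x\rangle+O(|t|^{-2})=o(1/|t|).
\]
The function $\|\Phi(\psi)\|^2$ on $\ell$ therefore tends to zero at infinity. It is subharmonic by \eqref{eq:bochner}, so it vanishes. This is a contradiction.
\end{proof}

\begin{pro}\label{pro:descent}
The sheaf $\cG$ on $X\times V$ has a natural integrable connection $\delta$ relative to $\rho$. There is a coherent sheaf $\cL$ on $T^*X$, of pure dimension one and with support $S$, such that $\cG=\rho^*\cL$ and $\rho^{-1}\cL$ is the sheaf of $\delta$-flat sections.
\end{pro}

\begin{proof}
Let $\Omega\subset V^\vee$ be a small polydisc. Let $\mathcal S$ be the sheaf on $\Omega\times V$ whose sections over an open set $O$ are the smooth sections of $F$ over $J\times O$ that are holomorphic in $a$. Let $\mathcal K_n$ be the Koszul complex of the commuting operators
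\[
D_j-a_j+\lambda\nabla_{\alpha_j},\qquad\nabla_{\bar\alpha_j}-\lambda\nabla_{\xi_j}
\]
on $\mathcal S[\lambda]/\lambda^n$. The complex $\mathcal K_1$ is a Dolbeault complex for $\R\mathrm{pr}_*(F\otimes\cP^{-1})$, so its only cohomology sheaf is $\cG$, in degree $g$. By induction $\mathcal K_n$ has a single cohomology sheaf $\cG^{(n)}$, and there are exact sequences
\[
0\to\cG^{(m)}\xrightarrow{\lambda^n}\cG^{(m+n)}\to\cG^{(n)}\to0 .
\]
Holomorphic functions of $a$ and the operators $\hat\alpha_j=\alpha_j-\lambda\,\partial/\partial a_j$ commute with the differential, so they act on $\cG^{(n)}$.

Let $y\in\cI$. By \rf{pro:reduced}, multiplication by $y$ on $\cG^{(n+1)}$ kills $\lambda^n\cG^{(n+1)}$ and takes values in $\lambda\cG^{(n+1)}$. Hence $y=\lambda\delta_y$ for an operator $\delta_y$ on $\cG^{(n)}$, compatibly with reduction in $n$. On $\cG$ we have
\[
\delta_{fy}=f\delta_y=\delta_yf\quad(f\in\cO_A),\qquad
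[\delta_y,\alpha_j]=\partial y/\partial a_j,\qquad[\delta_y,\delta_{y'}]=0 .
\]
The second relation follows from $[y,\hat\alpha_j]=\lambda\,\partial y/\partial a_j$ on $\cG^{(2)}$, and the third from $yy'=y'y$ on $\cG^{(3)}$.

So $\delta_y$ satisfies the Leibniz rule, for functions polynomial in $\alpha$, along the vector field $\sum(\partial y/\partial a_j)\,\partial/\partial\alpha_j$. In particular it maps $\mathfrak m^k\cG$ into $\mathfrak m^{k-1}\cG$ in each stalk, and by Krull's intersection theorem the rule holds for all holomorphic functions. For local equations $y_1,\dots,y_{g-1}$ of $X$, these vector fields commute and form a frame of the relative tangent bundle of $\rho$. We have thus defined an integrable relative connection.

Translating $\Omega$ by $\nu\in H_1(X,\mathbf Z)$ conjugates $\mathcal K_n$ by the function
\[
\exp\textstyle\sum_j(\nu_j\bar\xi_j-\bar\nu_j\xi_j-\lambda\bar\nu_j\bar\alpha_j),
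\]
which modulo $\lambda$ is the transition function of $\cP^{-1}$. So $\delta$ is globally defined.

By Deligne's theorem \cite[I.2.23]{deligne}, a coherent sheaf with an integrable connection relative to a submersion is locally the pull-back of a coherent sheaf on the base, whose inverse image is the sheaf of flat sections. As $\rho$ is locally trivial with contractible fibres, this holds globally. The sheaf $\cL$ so obtained is pure because $\cG$ is.
\end{proof}

\begin{lem}\label{lem:formula}
In the situation of \rf{para:W}, suppose that $y=a_1-\varphi(a_g)$ vanishes on $X\cap\Omega$. Then for holomorphic sections $w$ of $W$,
\[
\delta_yw=\nabla^W_1w-\frac1{2\pi i}\oint\varphi(\zeta)(\zeta-B_g)^{-1}\,\nabla^W_g\big((\zeta-B_g)^{-1}w\big)\,d\zeta,
\]
where the contour encloses the spectrum of $B_g$.
\end{lem}

\begin{proof}
Since $B_1=\varphi(B_g)$, we have $yw=(D_1-a_1)s_1+(D_g-a_g)s_g$, where
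\[
s_1=-w,\qquad s_g=\frac1{2\pi i}\oint\varphi(\zeta)(\zeta-a_g)^{-1}(\zeta-B_g)^{-1}w\,d\zeta .
\]
Both sections are holomorphic in $\alpha$. Write the differential of $\mathcal K_2$ as $d_0+\lambda d_1$, and let $k_0=w\,d\bar\xi_1\wedge\dots\wedge d\bar\xi_g$. Then $yk_0=d_0s$ for the cochain $s$ with components $\pm s_1,\pm s_g$. Near each joint eigenvalue of $B$, lift $k_0$ to a cocycle $k_0+\lambda k_1$. By definition $\delta_yw$ is the class of $yk_1-d_1s$.

The class in $W$ of a cocycle is found by taking the coefficient of $d\bar\xi_1\wedge\dots\wedge d\bar\xi_g$, applying $\Pi$, and substituting $B$ for $a$. Indeed, this operation kills $d_0$-boundaries and sends $k_0$ to $w$. It also kills multiples of $y$. Applied to $-d_1s$, whose coefficient is $-\nabla_{\alpha_1}s_1-\nabla_{\alpha_g}s_g$, it gives the formula.
\end{proof}

\section{Nahm transforms of Higgs bundles}

\subsection{Definitions and first properties}

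\begin{para}\label{para:T}
Let $[u:\alpha]$ be homogeneous coordinates on $\PP$. For any Higgs bundle $\sE$, of rank $r$ and degree $d$, put
\[
\cR(\sE)=\coker\big(E\boxtimes\cO(-1)\xrightarrow{u\theta+\alpha}(E\otimes\omega_X)\boxtimes\cO\big),\qquad \TT(\sE)=\Phi(\cR(\sE)).
\]
When $\TF(\sE)$ is defined, $\TT(\sE)=\TF(\sE)(-H)$. In general $\TT(\sE)$ is a complex on $J\times\PP$. Its derived fibre at $(\xi,\alpha)\in M$ is the hypercohomology, shifted by one, of the twist $\sE(\xi,\alpha)=(E\otimes\xi,\theta+\alpha)$.

The sheaf $\cR(\sE)$ is finite and flat over $\PP$ away from the finitely many $\alpha\in V$ with $\det(\theta+\alpha)\equiv0$. Away from these fibres $\TT(\sE)$ is a vector bundle of rank $2r(g-1)$. The fibre of $\cR(\sE)$ over $[\gamma]\in H$ is $(E\otimes\omega_X)|_{\Div\gamma}$. By Grothendieck--Riemann--Roch,
\begin{equation}\label{eq:det}
\det\TT(\sE)\cong P_a\boxtimes\cO\big(d-r(g-1)\big)\qquad\text{for some }a\in A .
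\end{equation}
Let $\sigma_\sE$ be the section of $\det\TT(\sE)\otimes P_a^{-1}$ over $M$ given by $u^{d-r(g-1)}$. It has no zeros.

The functor $\TT$ is fully faithful. This is Bonsdorff's theorem \cite{bonsdorff}, and it does not need stability. Indeed, $\Phi$ is an equivalence, and the direct image of $\cR(\sE)$ on $X$ is $E\otimes\omega_X$. So a map $\cR(\sE)\to\cR(\sE')$ lifts uniquely to the two resolutions, and a map of resolutions is a morphism of Higgs bundles.
\end{para}

\begin{defn}
Let $\mathcal F$ be a vector bundle on $J\times\PP$ with a smooth Hermitian norm $|\cdot|_0$. A Hermitian norm $|\cdot|$ on $\mathcal F|_M$ is \emph{adapted} to $\mathcal F$ if for each $\gamma\in V$ with simple zeros
\[
|\cdot|=|t|^{-1/2+o(1)}\,|\cdot|_0\qquad(t\to\infty),
\]
uniformly on the fibres over $J\times\{t\gamma\}$.
\end{defn}

\begin{lem}\label{lem:hom}
Let $F$ and $F'$ be instantons whose metrics are adapted to extensions $\mathcal F$ and $\mathcal F'$. A homomorphism $F\to F'$ is parallel if and only if it is the restriction of a holomorphic map $\mathcal F\to\mathcal F'$.
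\end{lem}

\begin{proof}
Such a restriction is parallel by \rf{lem:liouville}. Conversely, a parallel map is holomorphic, and in the smooth norms it has size at most $|t|^{o(1)}$ on a dense set of lines through $0$. So its Laurent coefficients of negative order along $J\times H$ vanish.
\end{proof}

\begin{para}\label{para:nahm}
We recall the Nahm transform \cite{FJ}, in a form that will also serve in Subsection \ref{sub:two}. Let $f\colon Y\to A$ be a holomorphic map from a compact K\"ahler manifold, and let $(E,\theta)$ be a harmonic bundle on $Y$. On $E$-valued forms put
\[
D''=\dbar_E+\theta+f^*(\xi+\alpha),\qquad D'=\partial_E+\theta^*+f^*(\bar\alpha-\bar\xi).
\]
By the K\"ahler identities \cite{simpson92}, all the differentials $D''+\lambda D'$ have the same harmonic forms. Suppose that the cohomology lies in one fixed degree for all $(\xi,\alpha)$. Then the harmonic forms make up a vector bundle on $M$, with the $L^2$-metric and the projected connection. The vector fields in \eqref{eq:twistor} commute with $D''+\lambda D'$, so the projected derivatives along them are the operators they induce on its cohomology. These commute, and we have an instanton.

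Let $m(\xi,\alpha)$ be the least non-zero eigenvalue of the Laplacian of $D''$ in the given degree. Differentiating the equation $(D''+D''^*)\psi=0$ bounds the derivative of the harmonic projection by $Cm^{-1/2}$. The curvature is therefore $O(1/m)$.

Now let $Y=X$, and let $\sE$ be polystable of degree $0$ without summands of rank one. It has a harmonic metric \cite{hitchin,simpson92}, and all its twists have hypercohomology in degree $1$ only \cite{hausel}. The resulting instanton is $\NN(\sE)$. Its underlying holomorphic bundle is $\TT(\sE)|_M$.
\end{para}

\begin{pro}\label{pro:nahm}
If $\sE$ has rank $r$, then $\NN(\sE)$ is admissible of multiplicity $r$, and its metric is adapted to $\TT(\sE)$.
\end{pro}

\begin{proof}
Let $\gamma_n$ be holomorphic forms on a connected Riemann surface, with $\gamma_n/t_n\to\gamma\neq0$ for some $t_n\to\infty$. For sections $s$ supported in a fixed compact set we have
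\begin{equation}\label{eq:gap}
\|\dbar s\|_{L^2}^2+\|\gamma_ns\|_{L^2}^2\geq c_n\|s\|_{L^2}^2,\qquad c_n\to\infty .
\end{equation}
Otherwise Rellich's lemma would give a non-zero $L^2$-limit $s$ with $\gamma s=0$. The dual estimate holds for $2$-forms. Since $\theta$ and $\xi$ are bounded perturbations, it follows that $m\to\infty$ as $\alpha\to\infty$. So the curvature tends to zero.

The spectral sheaf of $\NN(\sE)$ is $\cR(\sE)$, which is supported over $X$; this gives $(*)$. For large $\alpha$ its cycle is $\Div\det(\theta+\alpha)$, which tends to $r\Div\gamma$ as $\alpha\to[\gamma]\in H$. By \rf{lem:limit}, every flat limit of the translates is the one required in (ii).

Let $\gamma$ have simple zeros. Local frames of $E\otimes\omega_X\otimes\cP$ at these zeros give together a local frame of $\TT(\sE)$ over $[\gamma]$. Let $e$ be a member of such a frame, and let $z$ be a coordinate centred at the corresponding zero. Take a cut-off function $\chi(|t|^{1/2}z)$ equal to $1$ for $|z|\leq|t|^{-1/2}$ and to $0$ for $|z|\geq2|t|^{-1/2}$. Over $t\gamma$ the class of $e$ is represented by $\chi e+v$, where $v$ is the $(0,1)$-form with
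\[
(\theta+t\gamma)\wedge v=-\dbar\chi\wedge e .
\]
This representative is bounded, and its support has area $O(1/|t|)$. The harmonic representative has no larger norm, so $|\cdot|\leq C|t|^{-1/2}|\cdot|_0$.

By \eqref{eq:det}, $\sigma_\sE$ is then bounded over each such line. By \rf{lem:liouville} it has constant non-zero norm. So the $2r(g-1)$ singular values of $|\cdot|$ relative to $|\cdot|_0$ are all $O(|t|^{-1/2})$, and their product is comparable to $|t|^{-r(g-1)}$. Each is therefore comparable to $|t|^{-1/2}$.
\end{proof}

\subsection{Invertibility}

\begin{thm}\label{thm:main}
Let $g\geq2$. The Nahm transform is an equivalence from the category of polystable Higgs bundles of degree $0$ without summands of rank one to the category of admissible instantons and parallel homomorphisms. Rank corresponds to multiplicity, and stability to irreducibility.
\end{thm}

\begin{proof}
By \rf{pro:nahm}, \rf{lem:hom} and \rf{para:T}, $\NN$ is a fully faithful functor between these categories. In particular $\NN(\sE)$ is irreducible exactly when $\sE$ is stable. It remains to construct a Higgs bundle from an admissible instanton $F$ of multiplicity $r\geq1$.

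\vspace{5pt}
\emph{Step $1$: the Higgs bundle.} Let $\cL$ be as in \rf{pro:descent}. Its direct image on $X$ is a vector bundle, which we write as $E\otimes\omega_X$. Let $-\theta$ be induced by the tautological form on $T^*X$, and put $\sE=(E,\theta)$. Pulling back the usual two-term resolution of $\cL$ by $\rho$ gives $\cG=\cR(\sE)|_{X\times V}$. Hence $F=\TT(\sE)|_M$. It follows that $E$ has rank $r$ and that $\TT(\sE)$ is a vector bundle on all of $J\times\PP$. Local sections of $E\otimes\omega_X$ give $\delta$-flat sections of $\cG$.

\vspace{5pt}
\emph{Step $2$: an equation for the frames at infinity.} Take $\gamma$, $x$ and $W$ as in \rf{para:cone}. Choose the basis so that $\eta_1=\gamma$, and so that $\eta_j(x)=0$ exactly for $j<g$. On $X\cap\Omega$ we then have $a_1=\varphi(z)$, where $z=a_g$, with $\varphi'=0$ and $\varphi''\neq0$ at $x$. Restrict to the plane $\alpha=t\eta_1+p\eta_g$, and put $v=p/t$. We work on a cone $|t|>T$, $|v|<3\epsilon$ lying well inside $U$. Write $\nabla_t$ and $\nabla_p$ for the components of $\nabla^W$, and put $\nabla_{\mathfrak r}=t\nabla_t+p\nabla_p$.

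The coordinate $z(v)$ of $x(\alpha)$ satisfies $\varphi'(z(v))=-v$. By \rf{pro:est}(1), the endomorphisms $t(B_g-z(v))$ and $Q=t\varphi'(B_g)+p$ are bounded. Applying \rf{pro:est}(3) to the first, we get
\[
t\,\nabla_pB_g=-1/\varphi''(z(v))+o(1).
\]
For $y=a_1-\varphi(z)$, the formula of \rf{lem:formula} now becomes
\begin{align*}
t\delta_y&=t\nabla_t-t\varphi'(B_g)\nabla_p-\frac1{2\pi i}\oint\varphi(\zeta)(\zeta-B_g)^{-2}(t\nabla_pB_g)(\zeta-B_g)^{-1}d\zeta\\
&=\nabla_{\mathfrak r}-Q\nabla_p+\tfrac12+o(1).
\end{align*}

A frame of $E\otimes\omega_X$ near $x$ gives a holomorphic map $e\colon\cO^r\to W$ with $\delta_ye=0$. The sheaf $\cR(\sE)$ extends $W$ across $H$, and by Nakayama's lemma $e$ is a frame of this extension near $[\gamma]$. In this frame $B_g$ is holomorphic in $(1/t,v)$ and equals $z(v)$ at $1/t=0$. Hence $e^{-1}Qe$ is bounded too. We obtain
\begin{equation}\label{eq:frame}
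\begin{split}
\nabla_{\mathfrak r}e&=Q\,\nabla_pe-(\tfrac12+o(1))\,e,\\
\nabla_{\mathfrak r}e^{-1}&=(e^{-1}Qe)\,\nabla_pe^{-1}+e^{-1}(\tfrac12+o(1)).
\end{split}
\end{equation}

\vspace{5pt}
\emph{Step $3$: the metric is adapted.} Let $(s,\kappa)$ be $(e,-\frac12)$ or $(e^{-1},\frac12)$. Fix $\arg t$ and put $\tau=|t|$. By \eqref{eq:frame} and \rf{pro:est}(4), the derivative at fixed $v$ satisfies
\[
\tau\partial_\tau\log|s|\leq\kappa+o(1)+C|\nabla_ps|/|s| .
\]
We absorb the last term with a weight, as in Nagumo's proof of the Cauchy--Kovalevskaya theorem. For a constant $K$ and for $\tau>\max(T,K/\epsilon)$, put
\[
\beta(\tau,v)=\epsilon+K/\tau-|v|,\qquad n(\tau)=\max_{\{v:\,\beta\geq0\}}\beta\,|s| .
\]
Consider a point where the maximum is attained. On the disc of radius $\tau\beta/2$ about it in the $p$-direction, the weight is at least half its value at the centre. So on this disc $|s|$ is at most twice its value at the centre. By \rf{pro:est}(3), at the maximum point
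\[
\tau\partial_\tau\log(\beta|s|)\leq\kappa+o(1)+\frac{C'-K}{\tau\beta},
\]
where $C'$ does not depend on $K$. Take $K=C'$. Then the upper left derivative of the locally Lipschitz function $\log n$ with respect to $\log\tau$ is at most $\kappa+o(1)$, uniformly in $\arg t$. On the line $v=0$ this gives
\[
|e|\leq|t|^{-1/2+o(1)},\qquad|e^{-1}|\leq|t|^{1/2+o(1)} .
\]
As $x$ runs over the zeros of $\gamma$, the sections $e$ form a smooth frame of $\TT(\sE)$ over this line near $t=\infty$, by the description in \rf{para:W}. By \rf{lem:limit}, if $w_x$ lies in the space $W$ attached to $x$, the pointwise norm of $\sum w_x$ is comparable to $\sum\|w_x\|$. So the metric of $F$ is adapted to $\TT(\sE)$.

\vspace{5pt}
\emph{Step $4$: semistability.} Let $\sE'\subset\sE$ be a Higgs subbundle of rank $r'>0$ and degree $d'$. The map $\TT(\sE')\to\TT(\sE)$ is injective on the fibres over $H$. So $\sigma_{\sE'}$ gives a non-zero holomorphic section $\sigma$ of an instanton $\bigwedge^{2r'(g-1)}F\otimes P_a^{-1}$. It is defined at first outside finitely many fibres $J\times\{\alpha\}$, and extends over them by Hartogs' theorem. By \eqref{eq:det} and Step 3,
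\[
\|\sigma(t\gamma)\|\leq|t|^{-d'+o(1)}
\]
for all $\gamma$ with simple zeros. If $d'>0$, then $\sigma$ is parallel by \rf{lem:liouville} and tends to zero, which is impossible. So $d'\leq0$. The same argument applied to $\sigma_\sE^{-1}$ gives $\deg E\geq0$. Thus $\sE$ is semistable of degree $0$.

\vspace{5pt}
\emph{Step $5$: splitting.} Let $\sE''$ be a stable quotient of $\sE$ of degree $0$ and rank $r''$. Since $\TT(\sE)$ is a vector bundle, $\mathbf H^2(X,\sE(\xi,\alpha))=0$ for all $(\xi,\alpha)$, and the same then holds for $\sE''$. A Higgs bundle of rank one and degree $0$ has the twist $(\cO_X,0)$, for which $\mathbf H^2\neq0$. So $r''\geq2$.

The map $\TT(\sE)\to\TT(\sE'')$ is surjective over $H$. By Step 3, \rf{pro:nahm} and \rf{lem:hom}, it restricts to a parallel surjection $F\to\NN(\sE'')$. Therefore $F\cong F'\oplus\NN(\sE'')$. Cancelling summands in the flat limits, we see that $F'$ is zero or admissible of multiplicity $r-r''$. By induction on $r$ we get $F\cong\NN(\sE_0)$ for a polystable $\sE_0$ of degree $0$ without summands of rank one.

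By \rf{lem:hom} this isomorphism extends to $\TT(\sE)\cong\TT(\sE_0)$, and so $\sE\cong\sE_0$. The construction of Step 1 is thus the inverse of $\NN$.
\end{proof}

\begin{rem}\label{rem:stein}
The holomorphic bundle $\TT(\sE)|_M$ does not determine $\sE$. Let $S$ be a smooth connected spectral curve of degree $r\geq2$. Then $Z=\rho^{-1}(S)$ is finite over $V$, hence Stein, and it is homotopy equivalent to $S$. So holomorphic line bundles on $Z$ are classified by their degree, and all Higgs bundles in this fibre of the Hitchin map give isomorphic holomorphic bundles on $M$.
\end{rem}

\begin{cor}\label{cor:image}
Every admissible instanton has a unique extension to a vector bundle on $J\times\PP$ to which its metric is adapted. A vector bundle $\mathcal F$ on $J\times\PP$ is the total Fourier transform of a stable Higgs bundle of degree $0$ and rank $r\geq2$ if and only if $\mathcal F(-H)$ has an adapted metric whose Chern connection is an irreducible admissible instanton of multiplicity $r$.
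\end{cor}

\begin{proof}
By the theorem and \rf{pro:nahm}, $\TT(\sE)$ is such an extension. By \rf{lem:hom}, applied to the identity map, it is the only one. The second assertion follows.
\end{proof}

\subsection{Genus two}\label{sub:two}

\begin{pro}\label{pro:two}
For every curve of genus $2$ there is an instanton with canonical asymptotics of multiplicity $16$ which does not satisfy $(*)$. It is therefore not the Nahm transform of a Higgs bundle on $X$.
\end{pro}

\begin{proof}
Let $\Gamma\subset A$ be the inverse image of $X$ under multiplication by $2$. It is a smooth ample curve algebraically equivalent to $4X$, so there is a smooth double cover $Y\to A$ branched along $\Gamma$. Let $f\colon Y\to A$ be this cover followed by multiplication by $2$. Give $Y$ a K\"ahler metric invariant under the involution, and apply \rf{para:nahm} to the anti-invariant forms with values in $(\cO_Y,0)$.

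For $\lambda=1$ the cohomology is that of a local system of rank one on $A\smallsetminus\Gamma$ with monodromy $-1$ around $\Gamma$. It agrees with the cohomology with compact supports. Since $A\smallsetminus\Gamma$ is an affine surface, it lies in degree $2$. We thus obtain an instanton $F$.

Let $\alpha\neq0$. The form $f^*\alpha$ has no zeros off the ramification curve. Near a point of that curve we can choose the basis of $V$ and coordinates $(w,z)$ so that $f$ is given by $a_1=w^2+\varphi(z)$, $a_2=z$. Then
\begin{equation}\label{eq:product}
f^*\alpha=2\alpha_1w\,dw+(\alpha_1\varphi'(z)+\alpha_2)\,dz .
\end{equation}
So the zero scheme $Y_\alpha$ of $f^*\alpha$ is the inverse image of $\Div\alpha$ under the \'etale map $\Gamma\to X$ of degree $16$. The Koszul complex $(\Omega_Y^\bullet,f^*\alpha)$ resolves $\omega_Y|_{Y_\alpha}$, on which the involution acts by $-1$. Hence $F_\alpha=\Phi(f_*(\omega_Y|_{Y_\alpha}))$, and the spectral cycle is $16\Div\alpha$. By \rf{lem:limit}, $F$ has canonical asymptotics as soon as its curvature tends to zero.

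So we must show that $m(\xi,\alpha)\to\infty$ as $\alpha\to[\gamma]\in H$. The number $m^{1/2}$ is the infimum of $\|D''\psi\|_{L^2}/\operatorname{dist}(\psi,\ker D'')$ over forms of degrees $1$ and $2$. It therefore changes by a bounded factor if we change the Hermitian metric of $Y$. Choose a metric equal to $|dw|^2+|dz|^2$ near the zeros of $f^*\gamma$. It suffices to show that the bottom of the spectrum of the Laplacian on forms of odd degree tends to infinity. The term $f^*\xi$ and a fixed partition of unity contribute bounded errors, so we may omit $f^*\xi$ and argue locally.

Away from the zeros of $f^*\gamma$ the Laplacian is at least $c|\alpha|^2-C|\alpha|$, because its terms linear in $\alpha$ and $\bar\alpha$ have order zero. Near a zero, \eqref{eq:product} shows that the complex is a tensor product of two complexes in one variable, and the Laplacian is the sum of their Laplacians. Each component of a form of odd degree has degree $0$ or $2$ in one of the two variables. In that variable \eqref{eq:gap} or its dual applies. So $m\to\infty$.

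Finally, for $\alpha=0$ the Koszul differential vanishes. Then $\Psi(F_0)$ has as a direct summand the anti-invariant part of $f_*\omega_Y$, which is a vector bundle of rank $16$ on $A$. Thus $Z$ contains $A\times\{0\}$, and $(*)$ fails.
\end{proof}

\end{document}
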